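\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newcommand{\ts}{\vspace{\baselineskip}\noindent{\bf Proof.}$\;\;$}
\newcommand{\ZZ}{{\bf Z}}
\newcommand{\QQ}{{\bf Q}}
\newcommand{\RR}{{\bf R}}
\newcommand{\CC}{{\bf C}}
\newcommand{\FF}{{\bf F}}
\newcommand{\PP}{{\bf P}}
\newcommand{\Km}{{\rm Km}}
\newcommand{\ch}{{\rm ch}}
\newcommand{\et}{\text{\'et}}

\begin{document}

\title{Integral correspondences between $K3$ surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Van Geemen and Top constructed a correspondence, predicted by the Tate
conjecture, between certain $K3$ surfaces of Picard number at least $19$
and Kummer surfaces. We prove the Hodge and Tate conjectures with
\emph{integral} coefficients for every product of two $K3$ surfaces, over an
algebraically closed field of characteristic zero, one of which has Picard
number at least $19$. For $\ell\geq 23$ the cycles can be taken over the
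ground field. The cycles that Nikulin involutions fail to provide are obtained
from automorphisms of order three of generalized Kummer manifolds.
\end{abstract}

\maketitle

\section{The problem}

\subsection{}\label{intro}
For $t\in\QQ$, $t\neq 0,-1$, consider the $K3$ surface and the elliptic curve
$$
X_t:\quad y^2=xz(x+1)(z+1)(x+zt),\qquad
E_t:\quad y^2=(x-1)\left(x^2-\tfrac{1}{t+1}\right).
$$
Let $E_t^{(t+1)}$ be the quadratic twist of $E_t$ by $t+1$.
The point counts of Ahlgren, Ono and Penniston \cite{AOP} give a Galois
invariant class in the cohomology of $X_t\times\Km(E_t\times E_t^{(t+1)})$,
a product of two $K3$ surfaces of Picard number at least $19$.
The main theorem of van Geemen and Top \cite{GT} accounts for it by a
correspondence over $\QQ$, which induces an isomorphism of
$\QQ_\ell$-representations.

With rational coefficients such correspondences are now known to exist in great
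generality, see \ref{previous}. This leaves open which multiples of a given class are
classes of actual cycles. Our main result is that, in the range of Picard
numbers of \cite{GT}, no multiple is ever needed.

\subsection{Theorem}\label{main}
{\sl Let $X$ and $Y$ be complex projective $K3$ surfaces and suppose that $X$ has
Picard number at least $19$. Then every Hodge class in
$H^{2i}(X\times Y,\ZZ)$ is the class of an algebraic cycle with integer
coefficients.}

\subsection{Corollary}\label{tate}
{\sl Let $X$ and $Y$ be $K3$ surfaces over a finitely generated field $k$ of
characteristic zero, with $X$ of geometric Picard number at least $19$. Let
$\ell$ be a prime and let
$\gamma\in H^{2i}_{\et}((X\times Y)_{\bar k},\ZZ_\ell(i))$.
\begin{enumerate}
\item[(i)] If $\gamma$ is fixed by an open subgroup of ${\rm Gal}(\bar k/k)$, then
it is a $\ZZ_\ell$-linear combination of classes of cycles over $\bar k$.
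\item[(ii)] If $\gamma$ is fixed by ${\rm Gal}(\bar k/k)$ and $\ell\geq 23$, then
it is a $\ZZ_\ell$-linear combination of classes of cycles defined over $k$.
\end{enumerate}}

Taking norms in (i) gives, for every $\ell$, the Tate conjecture over $k$ with
coefficients in $\QQ_\ell$. For the surfaces of \ref{intro} this yields the
existence statement of \cite{GT}. Some primes have to be excluded in (ii).
The quartic $\sum x_i^4=0$ over $\QQ$ has no real points, so for its square
the class of a point violates (ii) with $\ell=2$.

The main step in the proof of the theorem concerns abelian surfaces.

\subsection{Proposition}\label{prp}
{\sl Let $X$ be a complex $K3$ surface of Picard number at least $19$
which is projective and is not a Kummer surface. Then the integral Hodge conjecture holds for
$A\times X$, for every abelian surface $A$. In particular, every Hodge isometry
$T_A\to T_X$ of transcendental lattices is induced by an integral cycle.}

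\vspace{\baselineskip}
The Shioda-Inose structure of $X$ induces only twice such an isometry.

\subsection{General results.}\label{general}
Until section \ref{field} all surfaces are complex and projective. On an even
lattice we write $q(x)=x^2/2$. The hyperbolic plane is $U$, and $L(n)$ is $L$
with its form multiplied by $n$. A \emph{period lattice} is an even lattice $L$
of signature $(2,0)$ or $(2,1)$ with a line $\CC\sigma\subset L\otimes\CC$ such
that $\sigma^2=0$, $\sigma\cdot\bar\sigma>0$, and no nonzero vector of $L$ is
orthogonal to $\sigma$. The rational Hodge structure $L\otimes\QQ$ is then irreducible.
We call $L$ \emph{divisible} if $q(L)\subset 2\ZZ$, that is, if $L=L_0(2)$ with $L_0$ even.
We use the following facts.

(a) The period lattices are the transcendental lattices of the $K3$ surfaces of
Picard number at least $19$. A primitive embedding of a period lattice in the
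$K3$ lattice, in the Mukai lattice $U^4\oplus E_8(-1)^2$ or in $U^4$ is unique up
to isometry (\cite[Thm.~1.14.4]{N1}, \cite[Cor.~2.10]{Mo}). So by the Torelli
theorem a Hodge isometry $T_X\to T_Y$ of period lattices is, up to sign, induced by an
isomorphism $X\cong Y$.

(b) A primitive embedding of a period lattice $L$ in $U^3=\Lambda^2\ZZ^4$ determines
an abelian surface $A$ with $H^1(A,\ZZ)=\ZZ^4$ and $T_A=L$ \cite{Sh}.
The quotient map $\kappa:A\dashrightarrow\Km(A)$ gives a Hodge isometry
$\kappa_*:T_A(2)\to T_{\Km(A)}$, and $\kappa^*\kappa_*=2$ \cite[Prop.~4.3]{Mo}.
Thus a $K3$ surface of Picard number at least $19$ is a Kummer surface precisely when its
transcendental lattice is divisible.

(c) (Witt's theorem, \cite[\S4]{Kn}.) In a unimodular quadratic module $H$ over a local
ring, every isometry between two submodules which are direct summands extends to an isometry
of $H$. The forms on the submodules may be degenerate, and $2$ need not be a unit.

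\subsection{Summary.}
In section \ref{lattices} we reduce the theorem to maps of period lattices that multiply
the form by a prime, and we realize such maps on abelian surfaces.
In section \ref{kummer} we treat the case that one of the two $K3$ surfaces is a
Kummer surface. The same constructions give the remaining cases up to a power of
$2$. To remove it we need a correspondence between a $K3$ surface and an abelian
surface which multiplies the form by an odd number. The quotient of an abelian surface
by an automorphism of order three has this property, but such quotients are too rare.
In section \ref{three} we place one of them inside a generalized Kummer variety and
deform the pair. This reaches, up to odd index, every period lattice which is not
divisible. Section \ref{field} deals with the ground field, and in section \ref{family}
we return to the surfaces $X_t$.

\subsection{Previous work.}\label{previous}
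Rational Hodge isometries between $K3$ surfaces are algebraic, by work of Mukai
\cite{Mu}, Nikulin, Buskin \cite{Bu} and Huybrechts \cite{H2}. A recent preprint
\cite{Op} obtains the rational Hodge conjecture for all products of $K3$ surfaces, and
with \cite{An}, \cite{Co} this gives the Tate conjecture with $\QQ_\ell$-coefficients in
characteristic zero. These statements allow denominators, and we do not use \cite{Op}.
The integral conjecture is not a formal consequence of the rational one. For example, it fails
for curve classes on abelian varieties \cite{EGS}.

Rational maps to Kummer surfaces were studied by Shioda and Inose, Morrison \cite{Mo},
Mehran \cite{Me} and Ma \cite{Ma}. Lemma \ref{nik} is essentially Mehran's result; we
include a proof because we need the induced map. Quotients of abelian surfaces by groups
of order three occur in the generalized Shioda-Inose structures of \cite{OS}.
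Floccari \cite{Fl} used $K3$ surfaces in fixed loci on manifolds of Kummer type to
construct rational cycles, and fixed loci in moduli spaces of stable objects were studied in
\cite{BO}. Section \ref{three} builds on these ideas.

\section{Isogenies of lattices}\label{lattices}

\subsection{Definitions.}
Let $S,S'$ be $K3$ or abelian surfaces. A linear map
$\phi:T_S\otimes\QQ\to T_{S'}\otimes\QQ$ is \emph{algebraic} if it is induced by a
$2$-cycle on $S\times S'$ with integer coefficients. It is \emph{$\ell$-algebraic} if
$n\phi$ is algebraic for some integer $n$ prime to $\ell$. Both properties are preserved
by composition and by passing to the adjoint $\phi^t$. The integers $n$ for which $n\phi$ is
algebraic form an ideal, so a map which is $\ell$-algebraic for all primes $\ell$ is algebraic.

An \emph{isogeny} of period lattices is a nonzero morphism of Hodge structures
$\phi:L\to L'$ such that also $\phi^t(L')\subset L$.

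\subsection{Lemma.}\label{reduce}
{\sl {\rm (i)} For an isogeny $\phi$ one has $\phi^t\phi=d$ for a positive integer $d$,
called the degree. An isogeny of degree $1$ is an isometry, and one of degree $d>1$ is a
composition of isogenies of prime degree.

{\rm (ii)} Let $X$ be a $K3$ surface of Picard number at least $19$ and $S$ a $K3$ or abelian
surface. The integral Hodge conjecture holds for $X\times S$ if $T_S$ is not a period
lattice, or if every isogeny $T_X\to T_S$ is algebraic.}

\ts
(i) Both $\sigma$ and $\bar\sigma$ are eigenvectors of $\phi^t\phi$ with eigenvalue
$d=(\phi\sigma\cdot\phi\bar\sigma)/(\sigma\cdot\bar\sigma)>0$. A multiple root of a monic
integral polynomial of degree at most $3$ is an integer. By irreducibility $\phi^t\phi=d$.

Identify $L$ with its image. Then $dL'\subset L\subset L'$, and the forms on $L$ and $L'$
are $q$ and $dq$. Suppose $d=pe$ and give $L''=L+eL'$ the form $pq$. For $x\in L$ and $y\in L'$,
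$$
p\,q(x+ey)=p\,q(x)+d\,(x\cdot y)+e\,d\,q(y)\in\ZZ,
$$
so $L''$ is a period lattice. Since $pL''\subset L$ and $eL'\subset L''$, the inclusions
$L\subset L''\subset L'$ are isogenies of degrees $p$ and $e$.

(ii) By the Lefschetz theorem on $(1,1)$-classes, only the K\"unneth component
$H^2\otimes H^2$ has to be considered. An integral Hodge class in it is a Hodge morphism
$H^2(X,\ZZ)\to H^2(S,\ZZ)$, and by unimodularity its adjoint is integral too. As
$T_X\otimes\QQ$ and $T_S\otimes\QQ$ are irreducible, its restriction to $T_X$ is zero or an
isogeny of period lattices. After subtracting the class of a cycle we may assume that it is
zero. The class then lies in $NS(X)\otimes H^2(S,\ZZ)$ and, being a Hodge class, in
$NS(X)\otimes NS(S)$.
\qed

\subsection{An embedding in $U^3$.}\label{emb}
Let $q$ be an integral quadratic form, possibly degenerate, on a free module $L$ of rank
$r$ with a chosen basis. Let $b$ be the bilinear form with upper triangular matrix such that
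$b(x,x)=q(x)$. The module $L\oplus L^*$ with the form $q(x,\xi)=\xi(x)$ is isometric to $U^r$, and
$$
i:L\longrightarrow L\oplus L^*,\qquad i(x)=(x,\,b(x,\cdot))
$$
is a primitive isometric embedding.

\subsection{Lemma.}\label{extend}
{\sl Let $\phi:L\to L'$ be an isogeny of degree $d$. There are primitive embeddings of $L$
and $L'$ in $U^3$ such that $\phi$ extends to a map $\Phi:U^3\to U^3$ which multiplies the form by
$d$. If $d=p$ is prime, then there is an isogeny of abelian surfaces $f:B\to A$ with $T_A=L$,
$T_B=L'$ and $f^*=\phi$ on $T_A$.}

\ts
Choose bases with $\phi(e_j)=n_je_j'$, where $n_j>0$ divides $d$. The triangular forms of \ref{emb}
satisfy $b'(\phi x,\phi y)=d\,b(x,y)$, hence $b'(\phi x,y')=b(x,\phi^ty')$. The map
$$
\Phi(x,\xi)=(\phi x,\;\xi\circ\phi^t)
$$
multiplies the form by $d$, and $\Phi\circ i=i'\circ\phi$. On the $j$-th hyperbolic plane it is
${\rm diag}(n_j,d/n_j)$. If the rank is $2$, add a third plane with the map ${\rm diag}(1,d)$.

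If $d=p$, order the two basis vectors of each plane so that $\Phi$ is ${\rm diag}(1,p)$ on
it. Then $\Phi=\Lambda^2{\rm diag}(1,1,1,p)$ for a suitable identification $U^3=\Lambda^2\ZZ^4$. Let $A,B$ be
the abelian surfaces given by \ref{general}(b). As $\Phi$ respects the lines
$H^{2,0}=\Lambda^2H^{1,0}$, the map ${\rm diag}(1,1,1,p)$ respects $H^{1,0}$, so it is $f^*$ for an isogeny $f$.
\qed

\subsection{Lemma.}\label{mod2}
{\sl Let $H$ be a nondegenerate quadratic space of dimension $6$ over $\FF_2$, and let
$W\subset H$ be a subspace of dimension at most $3$ on which $q$ is not identically zero. Then
$q(y)=1$ for some $y\in W^\perp$. Moreover, $W$ embeds isometrically in both nondegenerate
quadratic spaces of dimension $6$.}

\ts
If $q$ vanishes on $W^\perp$, then $W^\perp\subset W^{\perp\perp}=W$. Comparing dimensions
gives $W=W^\perp$, a contradiction. The form $q'(x)=q(x)+(x\cdot y)^2$ agrees with $q$ on $W$ and has the
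same bilinear form. Since $q'(x)=q(x+y)+1$, it has the other Arf invariant.
\qed

\subsection{Lemma.}\label{ab}
{\sl Let $A,B$ be abelian surfaces, $\phi:T_A\to T_B$ an isogeny of period lattices and $\ell$ a
prime. If $\ell=2$, assume that $T_B$ is not divisible. Then $\phi$ is $\ell$-algebraic.
The cycle can be taken over any subfield of $\CC$ over which $A$, $B$ and the
$3$-torsion points of $A$, $\hat A$ and $B$ are defined.}

\ts
By Lemma \ref{extend} and Witt's theorem, $\phi$ extends to a map
$$
\Phi:H^2(A,\ZZ_{(\ell)})\longrightarrow H^2(B,\ZZ_{(\ell)})
$$
which multiplies the form by $d$. Call $\Phi$ proper if it respects the families of maximal
isotropic subspaces $a\wedge H^1$. By the Klein correspondence this means that
$\Phi=c\,\Lambda^2F$, with $c\in\QQ^*$ and $F:H^1(A,\QQ)\to H^1(B,\QQ)$ linear.

We may assume that $\Phi$ is proper. Indeed, if $\ell=2$, then Lemma \ref{mod2} gives
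$y\in NS(B)$ with $q(y)$ odd. The reflection in $y$ is defined over $\ZZ_{(2)}$, is the identity on $T_B$ and
is improper, so we can compose $\Phi$ with it. If $\ell$ is odd, let $\mathcal P$ be the
Poincar\'e bundle. The class $c_1(\mathcal P)^2/2$ induces an improper Hodge isometry
$D:H^2(\hat A,\ZZ)\to H^2(A,\ZZ)$, and $D^{-1}=D^t$ is $\ell$-algebraic. So we can replace $A$ and $\Phi$ by $\hat A$ and $\Phi D$.

As before, $F$ respects $H^{1,0}$. After rescaling, $F=f^*$ for an isogeny $f:B\to A$ which is
not divisible by $\ell$. Let $1,\ell^{a},\ell^{a'},\ell^{a''}$, with $a\leq a'\leq a''$, be the
elementary divisors of $F$ at $\ell$. Since $\Phi$ is integral, $c\ell^a\in\ZZ_{(\ell)}$.
Factor $f=f_2f_1$, where $f_1:B\to C$ has kernel $(\ker f)[\ell^a]\cong(\ZZ/\ell^a)^3$. There is an
isogeny $h:C\to B$ of degree $\ell^a$ with $hf_1=\ell^a$. On $H^2$ one has $f_1^*h^*=\ell^{2a}$ and
$h_*h^*=\ell^a$, hence $f_1^*=\ell^ah_*$ and
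$$
\Phi=c\ell^a\cdot h_*f_2^*.
$$
So $\phi$ is $\ell$-algebraic. Over a field as in the statement $f$ is defined by \cite{Si}, and then so
are $C$, $f_2$ and $h$.
\qed

\section{Kummer surfaces}\label{kummer}

\subsection{Lemma.}\label{nik}
{\sl Let $X,Y$ be $K3$ surfaces and let $\phi:T_X\to T_Y$ be an isogeny of period lattices, of degree $2$, with $T_Y$
divisible. Then $X$ has a Nikulin involution with quotient map $\pi:X\dashrightarrow Y$ such
that $\pi_*=\pm\phi$ on $T_X$.}

\ts
Write $T_Y=L_0(2)$. Then $\phi$ identifies $T_X$ isometrically with a lattice $L$ such that
$2L_0\subset L\subset L_0$. The space $E_8/2E_8$ has a subspace of dimension $4$ on which $q$ vanishes.
Embed $L_0/L$ in this subspace and lift to a homomorphism $\epsilon:L_0\to E_8$. Then
$\epsilon^{-1}(2E_8)=L$, and $\epsilon(x)^2\in4\ZZ$ for all $x$. By \ref{emb} there is a primitive
embedding of modules $i:L_0\to U^3$ with $i(x)^2=x^2+\epsilon(x)^2/2$. The map
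$$
L\longrightarrow U^3\oplus E_8(-1)^2,\qquad x\longmapsto\left(i(x),\,\epsilon(x)/2,\,\epsilon(x)/2\right)
$$
is a primitive isometric embedding. By \ref{general}(a) we may identify it with $T_X\subset H^2(X,\ZZ)$.

The exchange of the two copies of $E_8(-1)$ is the identity on $T_X$. Its anti-invariant lattice
$E_8(-2)$ is negative definite and has no vectors of square $-2$. By \cite[Thm.~4.3]{N2}, after
changing the identification by reflections in $(-2)$-classes of $NS(X)$, the exchange is induced by a Nikulin
involution. Let $\pi:X\dashrightarrow V$ be the map to the resolved quotient. The lattice
$\pi_*H^2(X,\ZZ)$ is primitive in $H^2(V,\ZZ)$, and it is identified with $U(2)^3\oplus E_8(-1)$ in such a way that
$\pi_*(u,y,z)=(u,y+z)$ \cite[Prop.~1.8]{GS}. Thus $\pi_*x=(i(x),\epsilon(x))$ for $x\in L$. As $i$ is
primitive,
$$
T_V=\{(i(x),\epsilon(x)):\,x\in L_0\}\cong L_0(2)=T_Y.
$$
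Under this isometry $\pi_*$ becomes $\phi$, and \ref{general}(a) finishes the proof.
\qed

\subsection{Shioda-Inose structures.}\label{si}
Let $\theta:T_A\to T_X$ be a Hodge isometry of period lattices, with $A$ abelian and $X$ a $K3$ surface.
Lemma \ref{nik}, applied to $\kappa_*\theta^{-1}$, gives the Shioda-Inose structure
$\pi:X\dashrightarrow\Km(A)$ of \cite{Mo}. One has $\pi^*\kappa_*=\pm2\theta$, so $\theta$ is
$\ell$-algebraic for all odd $\ell$.

\subsection{Lemma.}\label{kumcase}
{\sl Let $X,Y$ be $K3$ surfaces and let $\phi:T_X\to T_Y$ be an isogeny of period lattices, of prime degree $p$. If $T_X$ or
$T_Y$ is divisible, then $\phi$ is algebraic.}

\ts
If $p=2$, apply Lemma \ref{nik} to $\phi$ or to $\phi^t$. If $p$ is odd, then $\phi$ is bijective
modulo $2$ and preserves $q$ modulo $2$, so both lattices are divisible. Lemma \ref{extend}, applied to
$\phi:T_X(1/2)\to T_Y(1/2)$, gives an isogeny $f:B\to A$ with $X\cong\Km(A)$ and $Y\cong\Km(B)$. The induced
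map $\bar f:Y\dashrightarrow X$ satisfies $\bar f^*\kappa_*=\kappa_*f^*$ on $T_A$. Hence $\bar f^*=\pm\phi$.
\qed

\subsection{Remark.}
Rational maps do not suffice in general. If $\pi:X\dashrightarrow Y$ is the quotient by a Nikulin involution,
then every $y\in T_Y$ is of the form $\pi_*z$ with $z\in H^2(X,\ZZ)$. For $x\in T_X$ the product
$\pi_*x\cdot y=2\,x\cdot z$ is therefore even. Now let $e,f$ be the standard basis of $U$ and consider
$$
\phi:U\oplus\langle2\rangle\longrightarrow U\oplus\langle4\rangle,\qquad
e\mapsto e,\quad f\mapsto 2f,\quad h\mapsto h,
$$
where $h$ generates the last summand. This is an isogeny of degree $2$ with $\phi(e)\cdot f=1$. So it is not
induced by a double cover in either direction.

\section{An automorphism of order three}\label{three}

In this section $R=\ZZ_{(2)}$, and $L_R=L\otimes R$ for a lattice $L$.

\subsection{Twisted sheaves.}
Let $Y$ be a $K3$ surface and $\alpha\in{\rm Br}(Y)={\rm Hom}(T_Y,\QQ/\ZZ)$. Choose
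$\beta\in H^2(Y,\QQ)$ with $\alpha(y)=\beta\cdot y$ modulo $\ZZ$. Let $S$ be a $K3$ or abelian surface and let
$\mathcal E$ be a perfect complex on $S\times Y$ twisted by the pull back of $\alpha$. It has a twisted Chern
character $\ch^\beta(\mathcal E)$, which is multiplicative and is the Chern character of a class in topological
$K$-theory. The class $e^{-\beta}\ch^\beta(\mathcal E)$ is a sum of Hodge classes
\cite[Prop.~1.2]{HS1}. Its component in $H^2\otimes H^2$ gives a map
$\psi_{\mathcal E}:T_S\to T_Y\otimes\QQ$.

\subsection{Lemma.}\label{untwist}
{\sl One has $\psi_{\mathcal E}(T_S)\subset T_Y$. If the index is finite and odd, then $\psi_{\mathcal E}$ is
$2$-algebraic.}

\ts
Write $\psi=\psi_{\mathcal E}$. The Chern characters on $S$ and on $Y$ are integral and $K^1_{\rm top}(Y)=0$. By the
K\"unneth formula in $K$-theory, $\ch^\beta(\mathcal E)$ is integral. As a correspondence it sends $x\in T_S$ to
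$$
e^\beta\psi(x)=(0,\;\psi(x),\;\beta\cdot\psi(x))\;\in\; H^0\oplus H^2\oplus H^4.
$$
So $\psi(x)\in T_Y$, and $\alpha$ vanishes on $\psi(T_S)$.

If the index is odd, it follows that $\alpha$ has odd order. Over $\CC(Y)$ it is then represented by a division
algebra of odd degree $n$. Taking a reflexive extension gives an $\alpha$-twisted vector bundle $\mathcal G$ of rank $n$ on $Y$. The complex
$\mathcal F=\mathcal E\otimes\mathcal G^\vee$ is untwisted, and $\ch_2(\mathcal F)=c_1^2/2-c_2$ induces $n\psi$.
The class $c_1(\mathcal F)$ is a sum of divisor classes on the two factors, so its square kills $T_S$. Hence $n\psi$ is
induced by the integral cycle $-c_2(\mathcal F)$.
\qed

\subsection{Lemma.}\label{oddiso}
{\sl Let $X,X'$ be $K3$ surfaces of Picard number at least $19$. Every Hodge isometry
$(T_{X'})_R\to(T_X)_R$ is $2$-algebraic.}

\ts
Identify the two $R$-modules. Then $T_X\cap T_{X'}$ has odd index in both lattices, and every lattice in between
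belongs to a $K3$ surface. The inverse of an isometry is its adjoint. So it suffices to treat an inclusion
$T_Z\subset T_Y$ of odd prime index, where $Z$ and $Y$ are $K3$ surfaces.

Write $T_Z=\ker\alpha$ with $\alpha\in{\rm Br}(Y)$. The map $x\mapsto e^\beta x$ identifies $T_Z$ with the
transcendental part of the twisted Mukai lattice $\tilde H(Y,\beta,\ZZ)$. By \ref{general}(a) it extends to a Hodge
isometry $\tilde H(Z,\ZZ)\to\tilde H(Y,\beta,\ZZ)$. Changing the sign on $H^0(Z)\oplus H^4(Z)$ if necessary, we
may assume that it preserves the orientation of the four positive directions. Every such isometry is induced by a twisted
Fourier-Mukai kernel \cite[Thm.~0.1]{HS2}. Now apply Lemma \ref{untwist}.
\qed

\subsection{A $K3$ surface in a Kummer variety.}\label{k0}
Fix an elliptic curve $E$ and put
$$
A_0=E\times E,\qquad g(x,y)=(y,-x-y).
$$
Then $1+g+g^2=0$. The automorphism $g$ has $9$ fixed points, and near each of them there are coordinates in which
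$g(u,w)=(\omega u,\omega^2w)$, with $\omega$ a primitive cube root of unity. The minimal resolution $S_0$ of
$A_0/g$ is a $K3$ surface.

The lattice $M=H^2(A_0,\ZZ)^g$ has signature $(3,1)$. As $3$ is a unit in $R$, one has
$H^2(A_0,R)=M_R\oplus M_R^\perp$, and both summands are unimodular. Modulo $2$, the second is a plane with an isometry of
order $3$, so its Arf invariant is $1$. Hence $M/2M$ has Arf invariant $1$ as well.

Let $m\geq3$ and write $m-3=a_1^2+\dots+a_4^2$. The Young diagram with rows $2a-1,2a-3,\dots,1$ defines a monomial
subscheme of length $a^2$ in the coordinates $u,w$. Place the subschemes for $a_1,\dots,a_4$ at four different fixed
points and call their union $\xi$. A box of such a diagram with leg length $l$ has arm length $2l$ or $2l+1$, so its hook
length $h$ is prime to $3$. The eigenvalues of $g$ on the tangent space of the Hilbert scheme at $\xi$ are the numbers
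$\omega^{\pm h}$ \cite[Prop.~5.8]{Na}. Thus $\xi$ is an isolated fixed point.

Let $K_0\subset A_0^{[m]}$ be the fibre of the sum map over the sum of $\xi$. It is a generalized Kummer variety of
dimension $2m-2$, and $g$ acts on it preserving the symplectic form. The points
$$
\{x,gx,g^2x\}\sqcup\xi\;\in K_0\qquad(x\in A_0,\;gx\neq x)
$$
are dense in a two-dimensional component of the fixed locus. This component is smooth, symplectic and birational to
$A_0/g$, so we identify it with $S_0$.

For the Beauville form one has $H^2(K_0,\ZZ)=H^2(A_0,\ZZ)\oplus\ZZ\delta$, where $\delta^2=-2m$ and $-\delta$ is the
first Chern class of the tautological bundle $\mathcal O^{[m]}$ (see \cite{Be}, \cite{Y1}). The invariant lattice is
$$
\Lambda_m=M\oplus\ZZ\delta,
$$
of signature $(3,2)$. Let $D_m=\{[\sigma]\in\PP(\Lambda_m\otimes\CC):\sigma^2=0,\;\sigma\cdot\bar\sigma>0\}$ be its period domain.

\subsection{Lemma.}\label{deform}
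{\sl There is a nonempty open set $\Omega_m\subset D_m$ each point of which is the period of a hyperk\"ahler deformation $K$
of $K_0$ containing a deformation $S$ of $S_0$. The restriction map
$r:\Lambda_m\subset H^2(K,\ZZ)\to H^2(S,\ZZ)$ multiplies the form by $3$ and is injective modulo $2$.}

\ts
The automorphism $g$ acts on the universal deformation of $K_0$. By the local Torelli theorem \cite{Be}, the period map
identifies the fixed locus in the base with an open subset $\Omega_m$ of $D_m$. We take it to be a small ball. Over it $g$ acts on
each fibre, and the fixed locus is smooth and proper over $\Omega_m$. So $S_0$ deforms, and $r$ can be computed on the central fibre.

For $x\in M$, the class $r(x)$ pulls back to $x+g^*x+(g^2)^*x=3x$ under the map $A_0\dashrightarrow S_0$ of degree $3$.
Hence $r(x)^2=3x^2$. For $[\sigma]\in\Omega_m$, the class $r(\sigma)$ has type $(2,0)$ on the corresponding surface $S$, so
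$r(\sigma)^2=0$. The quadratic form $r(\cdot)^2$ thus vanishes on an open subset of the irreducible quadric $\sigma^2=0$. It is
therefore a multiple of the Beauville form, and the multiple is $3$.

At a fixed point outside $\xi$, consider the ideals of colength $3$
$$
(aw-bu^2,\;uw,\;w^2,\;u^3),\qquad(a:b)\in\PP^1.
$$
For $a=1$ this is the limit, for $s\to0$, of the orbit of $(s,bs^2)$. Adding $\xi$ we get a curve $C\subset S_0$. It has constant
support in $A_0$, so $r(M)\cdot C=0$. The tautological bundle restricts to $\mathcal O^{m-1}\oplus\mathcal O(1)$ on $C$, the last
summand being generated by $w$ and $u^2$. So $r(\delta)\cdot C=-1$.

Suppose that $r(x+c\delta)\equiv0$ modulo $2$, with $x\in M$. Intersecting with $C$ shows that $c$ is even. Intersecting with
$r(M)$ then shows that $x\in2M$, because $M_R$ is unimodular.
\qed

\subsection{Lemma.}\label{period}
{\sl Let $(L,\sigma)$ be a period lattice which is not divisible. For some $m\geq3$ there is an isometric embedding
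$j:L(3)_R\to(\Lambda_m)_R$ onto a direct summand such that $[j(\sigma)]\in\Omega_m$.}

\ts
Put $L_1=L(3)$ if $L$ has rank $3$, and $L_1=L(3)\oplus\langle-2\rangle$ otherwise. Put $N=M\oplus U$. The signatures of $L_1$ and $N$ are $(2,1)$
and $(4,2)$. Since the ranks differ by $3$, the Hasse-Minkowski theorem gives an isometric embedding
$L_1\otimes\QQ\to N\otimes\QQ$.

By \ref{emb} and Lemma \ref{mod2} there is an injective isometry $L_1/2L_1\to N/2N$. As $N_R$ is unimodular, the scheme of isometric
maps is smooth at this point. So it lifts to a primitive embedding $L_1\otimes\ZZ_2\to N\otimes\ZZ_2$. Over $\QQ_2$ the two embeddings differ by an element of
$SO(N\otimes\QQ_2)$. We approximate this element by a rational one, using weak approximation, and obtain an embedding
$j:(L_1)_R\to N_R$ onto a direct summand.

The orthogonal complement of the image has signature $(2,1)$. Choose in it a vector $v$, primitive in $N_R$, with $q(v)>0$. After
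multiplying $v$ by an odd integer, $m=q(v)$ is an integer and $m\geq3$. By Witt's theorem we may assume that $v=e+mf\in U$. Then $j$ takes
values in $v^\perp=(M\oplus\langle-2m\rangle)_R=(\Lambda_m)_R$.

Finally, $SO(\Lambda_m\otimes\RR)$ acts transitively on $D_m$. By weak approximation at $2$ and $\infty$, the subgroup
$SO((\Lambda_m)_R)$ is dense in it. Composing $j$ with a suitable element of this subgroup moves $[j(\sigma)]$ into $\Omega_m$.
\qed

\subsection{Moduli spaces on abelian surfaces.}\label{moduli}
We recall what we need about a projective hyperk\"ahler manifold $K$ which is deformation equivalent to a generalized Kummer variety of
dimension at least $4$. The lattice $H^2(K,\ZZ)$ has a natural primitive embedding in $U^4$, well defined up to isometry.
Suppose that the orthogonal complement of $T_K$ in $U^4$ contains $U$. Then $K$ is isomorphic to an Albanese fibre of a moduli
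space of Bridgeland stable objects, with primitive Mukai vector $v$, on an abelian surface $A$. The birational version of this
follows from the Torelli theorem \cite[\S2]{MW}, and every hyperk\"ahler birational model is obtained by varying the stability
condition \cite[\S3]{Y2}.

On $A\times K$ there is a universal complex $\mathcal E$, twisted by a Brauer class on $K$. Its normalized Chern character induces
Mukai's Hodge isometry $\theta_v:v^\perp\to H^2(K,\ZZ)$, where $v^\perp\subset H^{\rm ev}(A,\ZZ)$
(\cite[Thm.~0.2]{Y1}, \cite[\S1]{Y2}). In particular $\theta_v(T_A)=T_K$.

If $T_K$ is a period lattice, then the hypothesis on $U$ always holds. Indeed, $T_K$ embeds primitively in $U^3$, and its primitive embedding in $U^4$ is unique
by \ref{general}(a).

\subsection{Lemma.}\label{link}
{\sl Let $X$ be a $K3$ surface such that $T_X$ is a period lattice which is not divisible. There are an abelian surface $A$ and a
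$2$-algebraic isomorphism $\eta:(T_A)_R\to(T_X)_R$ which multiplies the form by $3$.}

\ts
Apply Lemma \ref{period} to $L=T_X$, and let $S\subset K$ be the pair of Lemma \ref{deform} with period $[j(\sigma)]$. Then
$$
(T_K)_R=j(L(3)_R).
$$
The orthogonal complement $NS(K)$ of $T_K$ contains a class of positive square, so $K$ is projective \cite{H1}, and so is $S$.
As $r$ is injective modulo $2$, the image of $(T_K)_R$ is a direct summand of $H^2(S,R)$. It is an irreducible Hodge structure whose
complexification contains $H^{2,0}(S)$, so it equals $(T_S)_R$. Thus $r(T_K)$ has odd index in $T_S$, and there is a Hodge isometry
$$
\lambda:\;(T_S)_R\cong L(9)_R\cong L_R=(T_X)_R.
$$
By Lemma \ref{oddiso}, $\lambda$ is $2$-algebraic.

Take $A$ and $\mathcal E$ as in \ref{moduli}. The restriction of $\mathcal E$ to $A\times S$ induces the map
$\pm r\theta_v:T_A\to T_S$, whose image has odd index. By Lemma \ref{untwist} it is $2$-algebraic. Put $\eta=\lambda r\theta_v$.
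\qed

\subsection{Conclusion.}
We first prove Proposition \ref{prp}. By Lemma \ref{reduce}(ii), and taking adjoints, we must show that every isogeny $\phi:T_A\to T_X$ is
$\ell$-algebraic for all $\ell$. For odd $\ell$, choose an abelian surface $B$ and a Hodge isometry $\theta:T_B\to T_X$. Then $\theta$ is
$\ell$-algebraic by \ref{si}, and so is $\theta^{-1}\phi$ by Lemma \ref{ab}. For $\ell=2$, take $\eta:(T_B)_R\to(T_X)_R$ as in Lemma
\ref{link}. Then $T_B$ is not divisible, and an odd multiple of $\eta^{-1}\phi$ is an isogeny $T_A\to T_B$. It is $2$-algebraic by
Lemma \ref{ab}. This proves the proposition.

For Theorem \ref{main}, Lemma \ref{reduce} leaves us with an isogeny $\phi:T_X\to T_Y$ of prime degree. If one of the lattices is
divisible, then $\phi$ is algebraic by Lemma \ref{kumcase}. Otherwise, choose an abelian surface $A$ and a Hodge isometry
$\theta:T_A\to T_X$. We have just shown that $\theta$ and $\phi\theta$ are algebraic. Hence so is $\phi=(\phi\theta)\theta^t$, and the theorem is proved.

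\section{The ground field}\label{field}

\subsection{}
We prove Corollary \ref{tate}. Embed $\bar k$ in $\CC$. The Mumford-Tate conjecture holds for $K3$ surfaces \cite{An} and for their
products \cite{Co}. So a class fixed by an open subgroup lies in the $\QQ_\ell$-span of the Hodge classes. The integral Hodge classes form a
primitive sublattice, hence $\gamma$ lies in their $\ZZ_\ell$-span. A cycle over $\CC$ specializes to a cycle over $\bar k$ with the same
class, so (i) follows from Theorem \ref{main}.

\subsection{}
Now let $\ell\geq23$. By taking norms, we may replace $k$ by any finite extension of degree prime to $\ell$. It suffices to show that,
after such extensions, a given integral Hodge class has a multiple prime to $\ell$ which is represented by a cycle over $k$.

A finite subgroup of $GL_{20}(\ZZ)$ has order prime to $\ell$. So we may assume that the Galois group acts trivially on the
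N\'eron-Severi group of each $K3$ surface that occurs. A $K3$ surface has a zero cycle of degree $24$, given by $c_2$. Hence $24$ times
any divisor class, and $24$ times the class of a point, are represented over $k$. As in Lemma \ref{reduce}(ii), it remains to treat an
isogeny $\phi:T_X\to T_Y$.

The Nikulin involution of \ref{si} is defined over $k$, because its Galois conjugates are symplectic and act in the same way on
$NS(X)$. So the quotient $V$ is defined over $k$. As the Galois group acts trivially on $NS(V)$, each of the $16$ nodal curves of its Kummer
structure is defined over $k$. After a quadratic extension one of them has a rational point, and then half their sum is a line bundle
over $k$. The corresponding double cover, with the $16$ curves contracted, is a model of the abelian surface $A$ over $k$. Thus twice a
Hodge isometry $T_A\to T_X$ is induced by a cycle over $k$. In the same way we obtain $B$ and $T_B\to T_Y$.

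Finally we adjoin the $3$-torsion points of $A$, $\hat A$ and $B$. This is allowed since $\#GL_4(\FF_3)=2^9\cdot3^6\cdot5\cdot13$. Lemma
\ref{ab}, applied to the isogeny $T_A\to T_B$ given by $\phi$, completes the proof of (ii).

\section{The surfaces $X_t$}\label{family}

\subsection{}
Suppose that $X_t$ has Picard number $19$. It is shown in \cite{GT} that
$T_{X_t}\cong\langle2\rangle\oplus\langle2\rangle\oplus\langle-2\rangle$, and that the quotient of $X_t$ by a Nikulin involution is the Kummer
surface of a Jacobian $JC_t$ with $T_{JC_t}\cong T_{X_t}$. The fibre product of $X_t$ and $JC_t$ over this Kummer surface induces twice the
isometry. The lattice is not divisible, so by Proposition \ref{prp} the isometry itself is induced by an integral cycle.
For every complex $t\neq0,-1$, Theorem \ref{main} applies to the product of $X_t$ with $\Km(E_t\times E_t)$, or with any other projective $K3$ surface.

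\subsection{}
We have not been able to remove the hypothesis on the Picard number from Theorem \ref{main}, and we know no counterexample without it. The
bound ${\rm rank}\,T_X\leq3$ makes every Hodge morphism multiply the form by an integer, it gives the embeddings in $U^3$, and it is
needed for Lemma \ref{mod2}. We also do not know whether Proposition \ref{prp} holds for Kummer surfaces. For these, the proof gives the result after
inverting $2$.

\begin{thebibliography}{AOP}

\bibitem[AOP]{AOP} S.~Ahlgren, K.~Ono, D.~Penniston, {\it Zeta functions of an infinite family of $K3$ surfaces}, Amer. J. Math. {\bf 124} (2002), 353--368.

\bibitem[An]{An} Y.~Andr\'e, {\it On the Shafarevich and Tate conjectures for hyperk\"ahler varieties}, Math. Ann. {\bf 305} (1996), 205--248.

\bibitem[Be]{Be} A.~Beauville, {\it Vari\'et\'es k\"ahl\'eriennes dont la premi\`ere classe de Chern est nulle}, J. Differential Geom. {\bf 18} (1983), 755--782.

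\bibitem[BO]{BO} T.~Beckmann, G.~Oberdieck, {\it Equivariant categories and fixed loci of holomorphic symplectic varieties}, Algebr. Geom. {\bf 9} (2022).

\bibitem[Bu]{Bu} N.~Buskin, {\it Every rational Hodge isometry between two $K3$ surfaces is algebraic}, J. Reine Angew. Math. {\bf 755} (2019), 127--150.

\bibitem[Co]{Co} J.~Commelin, {\it The Mumford-Tate conjecture for products of abelian varieties}, Algebr. Geom. {\bf 6} (2019), 650--677.

\bibitem[EGS]{EGS} P.~Engel, O.~de Gaay Fortman, S.~Schreieder, {\it Matroids and the integral Hodge conjecture for abelian varieties}, preprint, 2025.

\bibitem[Fl]{Fl} S.~Floccari, {\it $K3$ surfaces associated with varieties of generalized Kummer type}, preprint, 2025.

\bibitem[GS]{GS} B.~van Geemen, A.~Sarti, {\it Nikulin involutions on $K3$ surfaces}, Math. Z. {\bf 255} (2007), 731--753.

\bibitem[GT]{GT} B.~van Geemen, J.~Top, {\it An isogeny of $K3$ surfaces}, Bull. London Math. Soc. {\bf 38} (2006), 209--223; arXiv:math/0309272.

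\bibitem[H1]{H1} D.~Huybrechts, {\it Compact hyperk\"ahler manifolds: basic results}, Invent. Math. {\bf 135} (1999), 63--113; erratum {\bf 152} (2003), 209--212.

\bibitem[H2]{H2} D.~Huybrechts, {\it Motives of isogenous $K3$ surfaces}, Comment. Math. Helv. {\bf 94} (2019), 445--458.

\bibitem[HS1]{HS1} D.~Huybrechts, P.~Stellari, {\it Equivalences of twisted $K3$ surfaces}, Math. Ann. {\bf 332} (2005), 901--936.

\bibitem[HS2]{HS2} D.~Huybrechts, P.~Stellari, {\it Proof of C\u{a}ld\u{a}raru's conjecture}, Adv. Stud. Pure Math. {\bf 45} (2006), 31--42.

\bibitem[Kn]{Kn} M.~Kneser, {\it Quadratische Formen}, Springer, 2002.

\bibitem[Ma]{Ma} S.~Ma, {\it On $K3$ surfaces which dominate Kummer surfaces}, Proc. Amer. Math. Soc. {\bf 141} (2013), 131--137.

\bibitem[Me]{Me} A.~Mehran, {\it Double covers of Kummer surfaces}, Manuscripta Math. {\bf 123} (2007), 205--235.

\bibitem[MW]{MW} G.~Mongardi, M.~Wandel, {\it Induced automorphisms on irreducible symplectic manifolds}, J. London Math. Soc. {\bf 92} (2015), 123--143.

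\bibitem[Mo]{Mo} D.~R.~Morrison, {\it On $K3$ surfaces with large Picard number}, Invent. Math. {\bf 75} (1984), 105--121.

\bibitem[Mu]{Mu} S.~Mukai, {\it On the moduli space of bundles on $K3$ surfaces I}, in: Vector bundles on algebraic varieties (Bombay, 1984), Oxford Univ. Press, 1987, 341--413.

\bibitem[Na]{Na} H.~Nakajima, {\it Lectures on Hilbert schemes of points on surfaces}, Amer. Math. Soc., 1999.

\bibitem[N1]{N1} V.~V.~Nikulin, {\it Integral symmetric bilinear forms and some of their applications}, Math. USSR Izv. {\bf 14} (1980), 103--167.

\bibitem[N2]{N2} V.~V.~Nikulin, {\it Finite automorphism groups of K\"ahler $K3$ surfaces}, Trans. Moscow Math. Soc. {\bf 38} (1980), 71--135.

\bibitem[OS]{OS} H.~\"Onsiper, S.~Sert\"oz, {\it Generalized Shioda-Inose structures on $K3$ surfaces}, Manuscripta Math. {\bf 98} (1999), 491--495.

\bibitem[Op]{Op} OpenAI, {\it The rational Hodge conjecture for products of $K3$ surfaces}, preprint, October 2026, github.com/openai/math.

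\bibitem[Sh]{Sh} T.~Shioda, {\it The period map of abelian surfaces}, J. Fac. Sci. Univ. Tokyo {\bf 25} (1978), 47--59.

\bibitem[Si]{Si} A.~Silverberg, {\it Fields of definition for homomorphisms of abelian varieties}, J. Pure Appl. Algebra {\bf 77} (1992), 253--262.

\bibitem[Y1]{Y1} K.~Yoshioka, {\it Moduli spaces of stable sheaves on abelian surfaces}, Math. Ann. {\bf 321} (2001), 817--884.

\bibitem[Y2]{Y2} K.~Yoshioka, {\it Bridgeland's stability and the positive cone of the moduli spaces of stable objects on an abelian surface}, Adv. Stud. Pure Math. {\bf 69} (2016), 473--537.

\end{thebibliography}

\end{document}
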